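# Weak quasisymmetric uniformization of curves, graphs and trees without doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyer proved that a metric Jordan curve or arc is a weakly quasisymmetric image of a geodesic one if and only if it is bounded turning. Bonk and Meyer proved that every doubling bounded turning tree is quasisymmetric to a geodesic tree. We characterize the weakly quasisymmetric images of geodesic spaces among all trees, and among all spaces obtained by gluing finitely many trees at finitely many points. The criterion is bounded turning together with an exponential counting condition. This condition holds automatically in the two known cases, but we show that it cannot be dropped. We also prove that a tree is quasisymmetric to a geodesic tree if and only if its arcs are uniform quasiarcs.

## 1. Introduction

A homeomorphism $\varphi:(Y,\rho)\to(X,d)$ is *weakly $H$-quasisymmetric*, where $H\ge1$, if
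$$\rho(x,y)\le\rho(x,z)\ \Longrightarrow\ d(\varphi x,\varphi y)\le H\,d(\varphi x,\varphi z).$$
It is *$\eta$-quasisymmetric*, for a homeomorphism $\eta$ of $[0,\infty)$, if $\rho(x,y)\le t\rho(x,z)$ implies $d(\varphi x,\varphi y)\le\eta(t)\,d(\varphi x,\varphi z)$. A space is *$C$-bounded turning* if any two points $x\neq y$ are joined by an arc of diameter at most $C\,d(x,y)$.

A *tree* is a compact, connected, locally connected metric space with more than one point that contains no Jordan curve. Two points $x,y$ of a tree are joined by a unique arc $[x,y]$, which lies in every path from $x$ to $y$. A *graph of trees* is a connected metric space $X=T_1\cup\dots\cup T_k$, where the $T_i$ are trees with pairwise finite intersections. Arcs, Jordan curves, finite graphs and trees, with arbitrary compatible metrics, are examples.

### Previous results

* Tukia and Väisälä [TV] proved that an arc or Jordan curve is a quasisymmetric image of $[0,1]$ or $\mathsf S^1$ if and only if it is doubling and bounded turning.
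* Meyer [M] treated the non-doubling case. An arc or Jordan curve is a *weakly* quasisymmetric image of $[0,1]$ or $\mathsf S^1$ if and only if it is bounded turning.
* Bonk and Meyer [BM] allowed branching. Every *doubling* bounded turning tree is quasisymmetric to a geodesic tree, whose Hausdorff dimension can be taken arbitrarily close to $1$.

The later uniformization theorems for trees in [BM2, CIV, IV] also assume doubling. The obvious common generalization of [M] and [BM] would say that every bounded turning tree is a weakly quasisymmetric image of a geodesic tree. (I recall this question from the closing section of [BM].) We show that this is false, and we find the exact missing condition.

### New results

Call $x\in X$ *$(m;a,b)$-escaping* if there are points $x=x_0,x_1,\dots,x_m$ in $X$, not necessarily distinct, with $d(x_{i-1},x_i)\le a$ for all $i$ and $d(x,x_m)\ge b$. A set is *$r$-separated* if its distinct points are at distance at least $r$.

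**Definition.** Let $K\ge2$. The space $X$ satisfies the *escape condition* $(E_K)$ if the following holds for all $0<r\le R$, all integers $m\ge1$, and all arcs $A\subset X$ with $\operatorname{diam}A\le R$:

> Every $r$-separated subset of $A$ consisting of $(m;\,r/K,\,KR)$-escaping points has at most $K^m$ elements.

We say that $X$ satisfies $(E)$ if it satisfies $(E_K)$ for some $K$. The condition $(E_K)$ is scale invariant, passes to subspaces, and becomes weaker as $K$ increases.

**Theorem A.** *For a graph of trees $X=T_1\cup\dots\cup T_k$, the following are equivalent.*

1. *$X$ is the image of a geodesic space under a weakly quasisymmetric homeomorphism.*
2. *$X$ is bounded turning and satisfies $(E)$.*
3. *$X$ is bounded turning and each $T_i$ satisfies $(E)$.*

*If $X$ is a tree, the equivalence of 1 and 2 is quantitative: $H$ can be bounded in terms of $(C,K)$, and conversely.*

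Bounded turning arcs always satisfy $(E)$. Hence a finite graph is a weakly quasisymmetric image of a geodesic graph if and only if it is bounded turning. The case of a Jordan curve is the main theorem of [M].

**Theorem B.** *A tree is quasisymmetric to a geodesic tree if and only if it is bounded turning and its arcs are doubling with a common constant. The equivalence is quantitative.*

By [TV], this condition says that the arcs are uniform quasiarcs. The tree itself need not be doubling. Thus Theorem B replaces the sufficient condition of [BM] by a necessary and sufficient one. We make no claim about Hausdorff dimension.

**Theorem C.** *There is a $1$-bounded turning tree of finite total length, all of whose branch points have valence three, that is not a weakly quasisymmetric image of any geodesic space.*

The main work is the construction in Sections 3 and 4. It borrows two ideas from [M], also used in [BM]: passing to the diameter metric, and distributing mass through nested subdivisions whose end pieces receive a fixed proportion. Geometrically varying weights also come from [M]. The new ingredient is a subdivision that proceeds outward from a root without knowing which branch will be followed, and whose pieces can be interrupted.

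## 2. Preliminaries and necessity

Call a metric $\rho$ on $(X,d)$ *$H$-admissible* if it is geodesic, induces the topology of $X$, and satisfies
$$d(x,y)>H\,d(x,z)\ \Longrightarrow\ \rho(x,y)>\rho(x,z).\tag{W}$$
Statement 1 of Theorem A says exactly that an admissible metric exists.

**Lemma 1.** *If $\rho$ is $H$-admissible and $\rho(x,y)\le2^l\rho(x,z)$ for an integer $l\ge0$, then $d(x,y)\le H(H+1)^l d(x,z)$.*

*Proof.* Let $y_i$ be the point of a geodesic from $x$ to $y$ with $\rho(x,y_i)=2^{-i}\rho(x,y)$. By (W), $d(y_{i+1},y_i)\le H\,d(y_{i+1},x)$, so $d(x,y_i)\le(H+1)d(x,y_{i+1})$. Also $d(x,y_l)\le H\,d(x,z)$. ∎

For a graph of trees, let $P$ be the finite set of points lying in at least two of the $T_i$. The sets $T_i\setminus P$ are open and disjoint. This has two consequences.

**(O)** An arc whose interior misses $P$ lies in a single $T_i$. An arc with endpoints in $T_i$ that is not contained in $T_i$ contains two distinct points of $P$.

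In particular, every sufficiently small arc with endpoints in $T_i$ lies in $T_i$. So if $X$ is bounded turning, then each $T_i$ is bounded turning.

**Lemma 2.** *If $(X,\rho)$ is a geodesic graph of trees, there is $M\ge1$ such that $\operatorname{length}_\rho A\le M\operatorname{diam}_\rho A$ for every arc $A$. For a tree, one can take $M=1$.*

*Proof.* In a geodesic tree every arc is a geodesic. In general, (O) gives $\varepsilon>0$ such that the arc $[x,y]$ of $T_i$ is a geodesic whenever $\rho(x,y)<\varepsilon$. Since $T_i$ is compact and connected, any two of its points are joined by a chain in $T_i$ with a bounded number of steps shorter than $\varepsilon$. So the arcs of $T_i$ have uniformly bounded length.

These two facts give $\operatorname{length}_\rho[x,y]\le M_0\rho(x,y)$ for all $x,y\in T_i$ and some constant $M_0$. By (O), every arc of $X$ splits into at most $\#P+1$ such arcs. ∎

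**Proof of 1 ⇒ 2 in Theorem A.** Let $\rho$ be $H$-admissible. Every point $w$ of a geodesic from $x$ to $y$ satisfies $d(x,w)\le H\,d(x,y)$. Hence $X$ is $2H$-bounded turning.

Take $K>\max\{H(H+1),5M\}$. Let $S\subset A$ be an $r$-separated set of $(m;r/K,KR)$-escaping points, where $\operatorname{diam}A\le R$ and $\#S\ge2$. Fix $x\in S$ and an escaping chain $x_0,\dots,x_m$ for it. Put
$$s(x)=\min\{\rho(x,x'):x'\in S\setminus\{x\}\}.$$
We claim that $\rho(x,x_i)\le2^is(x)$. This is clear for $i=0$, and the induction step has two cases.

* If $d(x,x_i)\le Hr/K$, then $d(x,x_{i+1})\le(H+1)r/K<r/H$. By (W), $\rho(x,x_{i+1})<s(x)$.
* Otherwise $d(x_i,x)>H\,d(x_i,x_{i+1})$. By (W) and the triangle inequality, $\rho(x,x_{i+1})\le2\rho(x,x_i)$.

Now $d(x,x_m)\ge KR>H\,d(x,w)$ for all $w\in A$. Therefore
$$\operatorname{diam}_\rho A\le2\rho(x,x_m)\le2^{m+1}s(x).$$
Summing the $\rho$-distances between consecutive points of $S$ along $A$ gives
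$$(\#S-1)\,2^{-m-1}\operatorname{diam}_\rho A\le\operatorname{length}_\rho A\le M\operatorname{diam}_\rho A.$$
Thus $\#S\le1+2^{m+1}M\le K^m$. ∎

The implication 2 ⇒ 3 is immediate. We prove 3 ⇒ 1 first for a single tree.

**Proposition 3.** *A $C$-bounded turning tree $T$ satisfying $(E_K)$ has an $H$-admissible metric, where $H$ depends only on $C$ and $K$.*

## 3. The subdivision

### 3.1 Setup

As in [M, Lemma 2.1] and [BM, Section 2], the function $d'(x,y)=\operatorname{diam}[x,y]$ is a $1$-bounded turning metric with $d\le d'\le Cd$. It satisfies $(E_{CK})$, by $(E_K)$ for $d$ with $r/C$ in place of $r$. A metric that is $H$-admissible for $d'$ is $CH$-admissible for $d$.

We may therefore assume that
$$d(x,y)=\operatorname{diam}[x,y],\qquad\operatorname{diam}T<1,\qquad K\ge3.$$
In particular, passing to a subarc does not increase the distance between endpoints. Put
$$\delta=\frac1{2K^2},\qquad r_n=\delta^n,\qquad b_n=2Kr_n=\frac{r_{n-1}}K,$$
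$$\theta_j=4(j+4),\qquad w_j=K^{-23}(2K^4)^{-j}\qquad(j\ge0).$$

Let $h_n(x,y)$ be the least number of steps of size at most $b_{n+2}$ in a chain from $x$ to $y$. This is an integer-valued metric, and $h_{n-1}\le h_n$. Moreover,
$$x'\in[x,y]\ \Longrightarrow\ h_n(x',y)\le h_n(x,y),\tag{1}$$
because $x'$ lies on the arc between two consecutive points of any chain from $x$ to $y$.

For $u\in T$, define
$$N_{n,u}(x)=\min\{h_n(x,y):d(u,y)\ge b_n\},\qquad\min\emptyset=\infty.$$
The function $N=N_{n,u}$ has the following properties.

* **(N1)** $N(x)\le h_n(x,y)+N(y)$, and the sets $\{N\le m\}$ are closed.
* **(N2)** $N(x)\ge1$ if and only if $d(u,x)<b_n$.
* **(N3)** If $d(u,x)\le r_n$ and $N(x)\le m$, then $x$ is $(m;r_{n+1}/K,Kr_n)$-escaping. In particular, $m\ge K^2/\delta>\theta_0$.

Closedness follows from compactness of $T$. The other assertions follow directly from the definitions.

### 3.2 Tiles

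Fix a root $o\in T$, a cutoff $L\in\mathbb N$, and a target $\omega\in T$. Order $[o,\omega]$ from $o$ to $\omega$. "Before" will always mean strictly before.

A *tile* has four inputs: a level $n$, a start $u\in[o,\omega]$, a closed stop set $Z\subset T$, and a mass. Write
$$N=N_{n,u},\qquad Z^*=Z\cup\{y:d(u,y)\ge r_n\}.$$
The *stopping point* $\sigma$ of the tile is the first point of $[u,\omega]$ in $Z^*$, or $\omega$ if there is none. Thus $d(u,\sigma)\le r_n$.

We now define the *end* $e\in[u,\omega]$ of the tile, by downward recursion on the level. The tile occupies the possibly degenerate arc $[u,e]$, so its diameter is $d(u,e)$.

If $n\ge L$, the tile is *terminal*, and $e=\sigma$.

If $n<L$, the tile has a finite sequence of children. The first starts at $u$, each later child starts at the end of the preceding one, and $e$ is the end of the last. A child of *weight* $w$ has $w$ times the mass of its parent. There are two kinds of children.

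* A *small child* has level $n+3$ and empty stop set.
* A *big child at depth $j$* has level $n+1$, stop set $Z^*\cup\{N\le\theta_j\}$, and weight $w_j$.

The children are produced as follows.

> **Step 1.** Produce a small child of weight $w_0$. Set $j=0$.
>
> **Step 2.** Repeat the following until $j=-1$. Let $x$ be the end of the latest child.
>
> * If $x<\sigma$ and $N(x)>\theta_j$, produce a big child at depth $j$. Increase $j$ by one if this child has diameter at least $r_{n+1}$, and decrease $j$ by one otherwise.
> * If $x\ge\sigma$ or $N(x)\le\theta_j$, produce a small child of weight $w_j$ and decrease $j$ by one.
>
> **Step 3.** Produce two more small children. The second has weight $w_0$. The first, called the *filler*, has the weight that makes the weights of all the children sum to $1$.

A child in Step 2 is an *advance from $j$* if it increases the depth $j$, and a *retreat from $j$* if it decreases it. The starts of the advances are $r_{n+1}$-separated. By compactness there are finitely many of them, so Step 2 terminates. The positions of tiles do not depend on their masses.

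**Lemma 4.** *Every tile satisfies $\sigma\le e$. A retreat from $j$ that ends before $\sigma$ contains a point at which $N\le\theta_j$.*

*Proof.* Use downward induction on the level. There is nothing to prove for terminal tiles.

Consider a retreat from $j$ that ends before $\sigma$. If it is small, then $N\le\theta_j$ at its start. Suppose it is big, with start $u'$, stopping point $\sigma'$ and end $e'$. By induction, $\sigma'\le e'<\sigma$. Hence $\sigma'\neq\omega$, $\sigma'\notin Z^*$, and $d(u',\sigma')\le d(u',e')<r_{n+1}$. The only remaining reason for stopping is $N(\sigma')\le\theta_j$.

By (N3), $N>\theta_0$ on $[u,\sigma]$. So the final retreat, which is from $0$, cannot end before $\sigma$. Therefore $e\ge\sigma$. ∎

Consequently, a small child of level $n+3$ that ends before $\omega$ has diameter at least $r_{n+3}$. Applying this to first children gives:
$$\text{a nonterminal tile of level }n\text{ ending before }\omega\text{ has diameter at least }r_{n+3}.\tag{2}$$

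The next lemma is the only place in the construction where the escape condition is used.

**Lemma 5.** *All weights lie in $(0,q]$, where $q=1-w_0$. The weights of consecutive children differ by a factor of at most $1/w_0$.*

*Proof.* Let $U_j$ be the number of advances from $j$. Between two consecutive advances from $j$ there is a retreat from $j+1$. This retreat ends before $\sigma$, since every advance starts before $\sigma$. By Lemma 4, it contains a point with $N\le\theta_{j+1}$.

Choose one such point between each pair of consecutive advances from $j$. The chosen points lie in $[u,\sigma]$. They are $r_{n+1}$-separated, because an advance lies between any two of them. By (N3) and $(E_K)$, applied with $r=r_{n+1}$ and $R=r_n$,
$$U_j\le1+K^{\theta_{j+1}}\le2K^{4j+20}.$$

There are $U_j$ retreats from $j+1$, and there is one retreat from $0$. So the children other than the filler have total weight at most
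$$3w_0+2\sum_{j\ge0}U_jw_j\le K^{-23}(3+8K^{20})<\tfrac12.$$
The filler therefore has weight in $[\frac12,q]$. Both its neighbours have weight $w_0$. All other consecutive weights differ by a factor of at most $2K^4$. ∎

A tile may continue past its stopping point, since it must finish its current child and then return to depth $0$. The next lemma bounds this overshoot uniformly in $L$. Its second inequality is needed to make the induction work.

**Lemma 6.** *Every tile of level $n$ satisfies*
$$d(u,e)<b_n\qquad\text{and}\qquad h_{n-1}(\sigma,e)\le N(e).$$

*Proof.* First observe that both conclusions hold if
$$d(\sigma,e)\le b_{n+1}.\tag{3}$$
Indeed, in that case $d(u,e)\le r_n+b_{n+1}<b_n$, and $h_{n-1}(\sigma,e)\le1\le N(e)$ by (N2).

We use downward induction on the level. Terminal tiles satisfy (3). A nonterminal tile with no big child has exactly four small children. Its diameter is at most $4b_{n+3}\le b_{n+1}$, so it also satisfies (3).

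Otherwise, consider the last big child, and let $j$ be its depth. Denote its start, stopping point and end by $u',\sigma',e'$, and put $N'=N_{n+1,u'}$. Let $D$ be the number of later children. At most $j+2$ of them occur in Step 2, so $2\le D\le j+4$. They are all small, so by induction each has diameter less than $b_{n+3}$. Thus
$$h_n(e',e)\le h_{n+1}(e',e)\le D.\tag{4}$$

The big child starts before $\sigma$, and its stop set contains $Z^*$. Hence $u'\le\sigma'\le\sigma\le e$. We have $N\ge\theta_j+1$ at $u'$ and on $[u',\sigma')$. Applying (N1) at such a point close to $\sigma'$ gives
$$N(\sigma')\ge\theta_j\ge4D.\tag{5}$$

*Case 1: $N'(e')>D$.* By (4) and (N1), $N'(e)\ge1$. Hence $d(u',e)<b_{n+1}$ by (N2). Since $\sigma\in[u',e]$, inequality (3) holds.

*Case 2: $N'(e')\le D$.* The induction hypothesis for the big child gives $h_n(\sigma',e')\le D$. By (4), $h_n(\sigma',e)\le2D$. Then (5) and (N1) give $N(e)\ge2D$, and in particular $d(u,e)<b_n$. Finally, by (1),
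$$h_{n-1}(\sigma,e)\le h_n(\sigma,e)\le h_n(\sigma',e)\le2D\le N(e).\qquad∎$$

## 4. Proof of Proposition 3

Start with the tile of level $0$, start $o$, empty stop set and mass $1$. Since $\operatorname{diam}T<r_0$, its stopping point and its end are both $\omega$. Call this tile, together with all its descendants, the *run to $\omega$*. Write $x\le y$ when $x\in[o,y]$.

### 4.1 Consistency of the runs

Suppose $x\le\omega$ and $x\le\omega'$. Execute the two runs depth first, so that the current position moves only when a terminal tile is completed.

As long as the current position $y$ is before $x$, both runs make the same decisions. Indeed, the test $y<\sigma$ then means $[u,y]\cap Z^*=\emptyset$, which does not involve the target. The other tests, and all weights including that of a filler, depend only on the history and on the functions $N_{n,u}$. A terminal tile starting at $u<x$ ends before $x$ exactly when $[u,x)$ meets its set $Z^*$, and it then ends at the same point in both runs.

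Thus *the tiles starting before $x$, their inputs, and those of their ends that lie before $x$ do not depend on the target $\omega\ge x$.*

We may therefore define
$$f(x)=\text{the total mass of the terminal tiles ending before }x,$$
using any run to a target $\omega\ge x$. Then $0\le f\le1$, and $f(x)\le f(y)$ whenever $x\le y$.

### 4.2 Generations

Let $0\le n\le L-3$. In a given run, let $\mathcal G_n$ consist of the tiles of level at least $n$ that have no proper ancestor of level at least $n$. Their levels lie in $\{n,n+1,n+2\}$, so they are nonterminal. In the order of production, they cover $[o,\omega]$ end to end.

*Consecutive members of $\mathcal G_n$ have masses differing by a factor of at most $\Lambda=w_0^{-2}$.* To see this, note that they arise from two consecutive siblings, by passing $s$ times to the last child and $s'$ times to the first child, respectively. Each passage adds $3$ to the level and multiplies the mass by $w_0$. The levels of the siblings differ by at most $2$, and so do the levels of the resulting tiles. Hence $3|s-s'|\le4$, so $|s-s'|\le1$. The claim now follows from Lemma 5.

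Let $Q_n(x)$ be the first member of $\mathcal G_n$ whose end is at least $x$, and let $\mu_n(x)$ be its mass. For $x\ne o$, this is the last member starting before $x$, so $\mu_n(x)$ does not depend on $\omega\ge x$. For the root, $\mu_n(o)=w_0^{\lceil n/3\rceil}$.

The tile $Q_{n+1}(x)$ is $Q_n(x)$ or one of its children, and $Q_{n+3}(x)$ is a proper descendant of $Q_n(x)$. Therefore
$$\mu_0=1,\qquad\mu_{n+1}\le\mu_n,\qquad\mu_{n+3}\le q\mu_n.\tag{6}$$
Here, and until we let $L\to\infty$, all indices of $\mu$ are assumed to be at most $L-3$.

Let $x\le y$, and use the run to $y$. The difference $f(y)-f(x)$ is the total mass of the terminal tiles with ends in $[x,y)$.

By (2), any member of $\mathcal G_n$ strictly between $Q_n(x)$ and $Q_n(y)$ has diameter at least $r_{n+5}$. So if $d(x,y)<r_{n+5}$, these two tiles are equal or consecutive. Hence
$$d(x,y)<r_{n+5}\ \Longrightarrow\ \Lambda^{-1}\mu_n(x)\le\mu_n(y)\le\Lambda\mu_n(x),\quad f(y)-f(x)\le\mu_n(x)+\mu_n(y).\tag{7}$$

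By Lemma 6, all members of $\mathcal G_n$ have diameter less than $b_n$. So if $d(x,y)>2b_n$, both the successor of $Q_n(x)$ and the predecessor of $Q_n(y)$ exist and lie in $[x,y)$. Hence
$$d(x,y)>2b_n\ \Longrightarrow\ f(y)-f(x)\ge\Lambda^{-1}\max\{\mu_n(x),\mu_n(y)\}.\tag{8}$$

### 4.3 The metric

Let $L\to\infty$ along a free ultrafilter, and keep the names $f$ and $\mu_n$ for the pointwise limits. The conclusions in (6)–(8) are non-strict inequalities, so they persist and now hold for all $n\ge0$. The monotonicity of $f$ and the value of $\mu_n(o)$ also persist.

For arbitrary $x,y\in T$, define $c\in[x,y]$ by $[o,c]=[o,x]\cap[o,y]$, and put
$$\rho(x,y)=f(x)+f(y)-2f(c).$$
This function is nonnegative, symmetric and additive along arcs, so it is a pseudometric.

Applying (7) to the pairs $c\le x$ and $c\le y$ gives
$$d(x,y)<r_{n+5}\ \Longrightarrow\ \mu_n(y)\ge\Lambda^{-2}\mu_n(x),\quad\rho(x,y)\le4\Lambda^2\mu_n(x).\tag{9}$$
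Since $\mu_n(o)>0$ and $T$ is connected, it follows that $\mu_n>0$ everywhere.

Next we claim that
$$d(x,y)>3b_n\ \Longrightarrow\ \rho(x,y)\ge\Lambda^{-2}\mu_{n+6}(x).\tag{10}$$
If $d(x,c)\ge r_{n+5}$, this follows from (8) for the pair $c\le x$, because $r_{n+5}>2b_{n+6}$. Otherwise $d(c,y)>2b_n$, and (8) and (7) give
$$\rho(x,y)\ge\Lambda^{-1}\mu_n(c)\ge\Lambda^{-2}\mu_n(x)\ge\Lambda^{-2}\mu_{n+6}(x).$$

By (10), $\rho$ is a metric. By (9) and (6), the identity $(T,d)\to(T,\rho)$ is continuous, and so it is a homeomorphism by compactness. Additivity along arcs now shows that $\rho$ is geodesic.

It remains to verify (W). Choose an integer $l\ge1$ with $4\Lambda^4q^l<1$, and set $H=\delta^{-(3l+13)}$. Suppose $d(x,y)>H\,d(x,z)$. Let $n\ge1$ be minimal with $d(x,y)>3b_n$. Then $d(x,y)\le3b_{n-1}\le r_{n-2}$, so $d(x,z)<r_{n+3l+11}$. By (9), (6) and (10),
$$\rho(x,z)\le4\Lambda^2\mu_{n+6+3l}(x)\le4\Lambda^2q^l\mu_{n+6}(x)<\Lambda^{-2}\mu_{n+6}(x)\le\rho(x,y).$$
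This proves Proposition 3. ∎

## 5. Gluing: the end of the proof of Theorem A

Assume statement 3 of Theorem A. By Proposition 3, we may assume $k\ge2$, so that each $P_i=P\cap T_i$ is nonempty. We first modify admissible metrics on the trees so that they are compatible near $P$. In this section, the constants implicit in $\lesssim$ and $\asymp$ may depend on $X$.

**Lemma 7.** *Each $T_i$ has an admissible metric $\rho_i$, a function $\chi_i:T_i\setminus P\to(0,\infty)$, and a geodesic metric $\rho_i'$ inducing its topology, such that for some $c_0>0$:*

**(a)** *$\rho_i'(x,p)\asymp d(x,p)$ for $x\in T_i$ and $p\in P_i$;*

**(b)** *$\rho_i'(x,y)\asymp\chi_i(x)\rho_i(x,y)$ for $x,y\in T_i$ with $x\notin P$ and $d(x,y)\le c_0\operatorname{dist}(x,P)$.*

*Proof.* The tree $T_i$ is bounded turning by (O). We prove the lemma with $\operatorname{dist}(x,P_i)$ in (b), which is stronger. That statement is unaffected by a bi-Lipschitz change of $d$ on $T_i$, so we may assume $d(x,y)=\operatorname{diam}[x,y]$.

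Attach a Euclidean unit segment at each $p\in P_i$, adding distances through the attaching points. The result is a $1$-bounded turning tree $T^+$.

*The tree $T^+$ satisfies $(E)$.* Suppose $T_i$ satisfies $(E_K)$, and let $K'=K+4\#P_i$. Let $S\subset A\subset T^+$ be a nonempty set as in $(E_{K'})$. The existence of an escaping chain forces $m\ge R/r$. We count three types of points of $S$.

* Each attached segment contains at most $R/r+1\le m+1$ points.
* At most $K^m$ points have an escaping chain contained in $T_i$.
* Every remaining point lies in $T_i$ and has a chain entering an attached segment. It is therefore within $m$ steps of size at most $r/K'$ of some $p\in P_i$. For fixed $p$, the first and last such points along $A$ are joined by $2m$ such steps. The subarc between them is covered by $2m$ arcs of diameter less than $r$, so it contains at most $2m$ points of $S$.

Thus $\#S\le K^m+(3m+1)\#P_i\le(K')^m$. Proposition 3 gives an $H$-admissible metric on $T^+$. We denote both it and its restriction to $T_i$ by $\rho_i$.

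*Growth at the points of $P_i$.* For each $\lambda\ge1$ there is $\lambda'$ such that, for $x,y\in T_i$ and $p\in P_i$,
$$d(x,p)\le\lambda\,d(y,p)\ \Longrightarrow\ \rho_i(x,p)\le\lambda'\rho_i(y,p).\tag{11}$$
To prove this, let $p_t$ be the point at distance $t$ from $p$ on the segment attached at $p$, and put $g(t)=\rho_i(p,p_t)$. Condition (W), centred at $p_t$, gives
$$g(s)\le2g(t)\qquad\text{for }t\le s\le\min\{1,\,t+t/(2H)\}.$$
Centred at $p$, it gives
$$g\bigl(d(x,p)/(2H)\bigr)\le\rho_i(x,p)\le g\bigl(2H\,d(x,p)\bigr)\qquad\text{if }2H\,d(x,p)\le1.$$
Iterating the first inequality and using the second proves (11) when $d(y,p)\le1/(2H\lambda)$. The remaining case follows from compactness.

*The new metric.* Define
$$\chi_i(x)=\prod_{p\in P_i}\frac{d(x,p)}{\rho_i(x,p)},\qquad\rho_i'(x,y)=\int_{[x,y]}\chi_i\,ds,$$
where $ds$ is $\rho_i$-arclength. If $x\notin P_i$ and $d(x,y)\le\frac12\operatorname{dist}(x,P_i)$, then (11) gives $\chi_i\asymp\chi_i(x)$ on $[x,y]$. This proves (b).

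Now let $x\ne p$ be close to $p\in P_i$. On $(p,x]$ we have $\chi_i\asymp d(\cdot,p)/\rho_i(\cdot,p)$. Cut this arc at points $x_0=x,x_1,x_2,\dots$ with $d(x_l,p)=2^{-l}d(x,p)$. By (11), the integral over $[x_{l+1},x_l]$ is $\lesssim d(x_l,p)$. Summing gives $\rho_i'(x,p)\lesssim d(x,p)$.

Conversely, the $\rho_i$-midpoint $x'$ of $[p,x]$ satisfies $d(x',p)\gtrsim d(x,p)$ by Lemma 1. Hence $\chi_i\gtrsim d(x,p)/\rho_i(x,p)$ on $[x',x]$, and so $\rho_i'(x,p)\gtrsim d(x,p)$.

These estimates and (b) show that $\rho_i'$ is a finite metric that is continuous with respect to $d$. It therefore induces the topology of $T_i$, and it is geodesic by additivity. Property (a) for $x$ away from $p$ follows from compactness. ∎

Let $\rho$ be the metric on $X$ obtained by gluing the metrics $\rho_i'$. That is, minimize the total length of a chain in which each step lies in some $T_i$ and is measured by $\rho_i'$. It suffices to use chains whose intermediate points are distinct points of $P$. So the minimum is attained, and $\rho$ is a geodesic metric.

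A chain of this kind between points of $T_i$ that makes a nontrivial step in another tree contains a step between distinct points of $P$. Hence there is $\varepsilon>0$ such that
$$\min\{\rho_i',\varepsilon\}\le\rho\le\rho_i'\quad\text{on }T_i.$$
Thus $\rho\asymp\rho_i'$ on $T_i$, and $\rho$ induces the topology of $X$. By (a) and compactness,
$$\rho(x,p)\asymp d(x,p)\qquad(x\in X,\ p\in P).\tag{12}$$

Choose $c_0$ valid for all $i$ and smaller than $1/C$, where $X$ is $C$-bounded turning. Suppose $x\in T_i\setminus P$ and $d(x,y)\le c_0\operatorname{dist}(x,P)$. A bounded turning arc from $x$ to $y$ misses $P$, so $y\in T_i$. By (b), there is a constant $B$ such that, for all such pairs,
$$B^{-1}\chi_i(x)\rho_i(x,y)\le\rho(x,y)\le B\chi_i(x)\rho_i(x,y).\tag{13}$$
By Lemma 1, choose $H_1\ge1$ such that in each $T_i$,
$$d(x,y)\ge H_1d(x,z)>0\ \Longrightarrow\ \rho_i(x,y)>B^2\rho_i(x,z).$$

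We verify (W) for $\rho$ with a sufficiently large $H\ge H_1$. Suppose $d(x,y)>H\,d(x,z)$. We may assume $z\ne x$. Choose $p\in P$ nearest to $x$ in the metric $d$.

*Case 1: $H_1d(x,z)\le c_0\,d(x,p)$.* Choose $y'$ on a $\rho$-geodesic from $x$ to $y$ with $d(x,y')=H_1d(x,z)$. Then (13) applies to both $(x,y')$ and $(x,z)$, and gives
$$\rho(x,y)\ge\rho(x,y')>\rho(x,z).$$

*Case 2: $H_1d(x,z)>c_0\,d(x,p)$.* Both $d(x,p)$ and $d(z,p)$ are $\lesssim d(x,z)$. By (12), there are positive constants $c_1,c_2,c_3$, independent of $H$, such that
$$\rho(x,z)\le\rho(x,p)+\rho(z,p)\le c_1d(x,z),$$
$$\rho(x,y)\ge\rho(y,p)-\rho(x,p)\ge c_2d(x,y)-c_3d(x,z).$$
So (W) holds once $H\ge(c_1+c_3)/c_2$.

This completes the proof of Theorem A. ∎

## 6. Consequences

### Arcs, Jordan curves and finite graphs

Every $C$-bounded turning arc satisfies $(E_K)$ with $K=2C$. Indeed, let $S\subset A$ be as in the definition, and let $x\in S$. An escaping chain for $x$ ends outside $A$. The $m$ arcs between its consecutive points therefore cover a subarc of $A$ from $x$ to an endpoint of $A$.

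Each of these arcs has diameter less than $r$, so it contains at most one point of $S$. Thus $x$ is among the first $m$ or the last $m$ points of $S$ along $A$, and $\#S\le2m\le K^m$.

By 3 ⇒ 1 in Theorem A, every bounded turning finite graph is a weakly quasisymmetric image of a geodesic graph. A geodesic Jordan curve is a rescaled circle with its arclength metric, so this includes Meyer's theorem.

### Proof of Theorem B

We use two standard facts, both of which are quantitative.

* A quasisymmetric image of a doubling space is doubling [H, Theorem 10.18].
* A weakly quasisymmetric homeomorphism from an interval onto a doubling space is quasisymmetric [H, Theorem 10.19].

Suppose $T$ is an $\eta$-quasisymmetric image of a geodesic tree. Then $T$ is bounded turning by Theorem A. Its arcs are $\eta$-quasisymmetric images of intervals, so they are uniformly doubling.

Conversely, suppose $T$ is bounded turning and its arcs are uniformly doubling. There are constants $D$ and $\alpha$ such that, for $r\le R$, every $r$-separated subset of an arc of diameter at most $R$ has at most $D(R/r)^\alpha$ points. If any point is $(m;r/K,KR)$-escaping, then $m\ge R/r$. Choose $K$ so large that $Dm^\alpha\le K^m$ for all $m\ge1$. Then $(E_K)$ holds, and Proposition 3 gives an $H$-admissible metric $\rho$.

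Each arc of $(T,\rho)$ is isometric to an interval. By the second fact, the identity $(T,\rho)\to(T,d)$ is $\eta$-quasisymmetric on every arc, with a common $\eta$.

Let $y,z\ne x$, and put $t=\rho(x,y)/\rho(x,z)$. If $t\le1$, choose $y'\in[x,z]$ with $\rho(x,y')=\rho(x,y)$. Then
$$d(x,y)\le H\,d(x,y')\le H\eta(t)\,d(x,z).$$
If $t>1$, choose $z'\in[x,y]$ with $\rho(x,z')=\rho(x,z)$. Then
$$d(x,y)\le\eta(t)\,d(x,z')\le H\eta(t)\,d(x,z).$$
So the identity is $H\eta$-quasisymmetric on all of $T$. ∎

### Proof of Theorem C

For each integer $k\ge2$, put $M_k=k^{k^2}+1$. Take the interval $[0,M_k]$ with the metric $\min\{|s-t|,1\}$ as a spine. At each of the points $1,\dots,M_k$, attach a Euclidean segment of length $k$, adding distances through the attaching points. The resulting comb $B_k$ is a $1$-bounded turning tree of finite length.

The spine has diameter $1$. The $M_k$ attaching points are $1$-separated, and each is $(k^2;1/k,k)$-escaping along its own segment. Hence $B_k$ fails $(E_k)$, with $r=R=1$ and $m=k^2$.

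Rescale $B_k$ to have total length $2^{-k}$. Attach the endpoint $0$ of its spine to the point $1/k$ of a Euclidean interval $[0,1]$, again adding distances. Since the diameters of the combs tend to zero, the resulting space is a tree. It is $1$-bounded turning, has finite total length, and has only branch points of valence three.

This tree fails $(E_k)$ for every integer $k\ge2$, so it fails $(E)$. By Theorem A, it is not a weakly quasisymmetric image of any geodesic space. ∎
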